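\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand\dv{\operatorname{div}}
\newcommand\rk{\operatorname{rk}}
\newcommand\out{\operatorname{out}}
\newcommand\Sig{\Sigma_2^p}

\begin{document}
\title{Clique interdiction and $\Sig$-completeness of the Brill--Noether problem on finite and metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The basic question of Brill--Noether theory on a graph is whether the graph carries a divisor of given degree $d$ and rank at least $r$. This question is known to be NP-complete for each fixed $r\geq 1$. We determine its complexity when $r$ belongs to the input: it is complete for $\Sig$, the second level of the polynomial hierarchy. The same holds for simple bipartite graphs, for metric graphs, and for the stable version in which the graph may first be subdivided. Approximating the $r$-th gonality of an $n$-vertex multigraph within an additive error $n^{1-\varepsilon}$ is also $\Sig$-hard.

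\medskip
\noindent\textbf{Keywords.} Chip-firing, rank of a divisor, Brill--Noether theory, gonality sequence, metric graph, polynomial hierarchy.
\end{abstract}

\section{Introduction}

A \emph{divisor} on a graph places an integer number of chips on each vertex, a negative number being a debt. A set of vertices \emph{fires} by sending one chip along every edge that leaves it. The divisor has \emph{rank} at least $r$ if, whichever $r$ chips are taken away, some sequence of firings clears all debts. Baker and Norine introduced this notion and proved that it satisfies a Riemann--Roch formula \cite{BN07}. Baker then related it to linear series on algebraic curves and began the study of the pairs (degree, rank) that occur on a given graph \cite{Bak08}. We call the task of deciding whether a given pair occurs the \emph{Brill--Noether} (BN) problem. The least degree of a divisor of rank at least $r$ is the \emph{$r$-th gonality}, so BN is the decision version of computing the gonality sequence. Two variants arise in the applications to curves. In the \emph{metric} variant chips may lie inside edges of given lengths, and in the \emph{stable} variant one may choose a subdivision of the graph.

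The complexity of these problems is understood when the rank is a constant. Gijswijt, Smit and van der Wegen proved NP-hardness for $r=1$ \cite{GSW20}, and Bodlaender, van der Wegen and van der Zanden showed that the stable variant with $r=1$ lies in NP \cite{BWZ19}. The closest result to ours is that of Morrison and Tolley, who proved that all three problems are NP-complete for every fixed $r\geq 1$ \cite{MT22}. Their verification goes through all the ways of removing $r$ chips, and there are exponentially many of these when $r$ grows. Kiss and T\'othm\'er\'esz showed that computing the rank of a single given divisor is already NP-hard \cite{KT15}, and B\'erczi, Hoang and T\'othm\'er\'esz obtained hardness of approximation for the rank by relating it to threshold processes \cite{BHT23}. Thus finding a divisor and checking it are both hard. These results do not say whether the two difficulties add up, and to our knowledge even the membership of BN in NP had not been excluded under any standard hypothesis.

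We show that they do add up. Recall that $\Sig$ is the class of problems of the form ``there is $x$ such that for all $y$ a polynomial-time test succeeds'', where $x$ and $y$ have polynomial length \cite{Sto76}. We prove that BN and its two variants are $\Sig$-complete. Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, neither the existence nor the non-existence of a divisor of given degree and rank has short certificates in general. In particular the problem cannot then be translated in polynomial time into an integer linear program.

There are two main sections. The first gives a necessary condition for high rank that does not depend on the edge lengths, and proves that the three problems lie in $\Sig$. The second gives one reduction, from clique interdiction, that serves for all three problems. We borrow from \cite{GSW20} the use of many parallel edges to make vertices fire together, and from \cite{BWZ19} the idea of treating edge lengths as unknowns of a linear system. The use of a threshold process to follow the spread of debt is in the spirit of \cite{BHT23}.

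\section{Divisors and their certificates}

Unless stated otherwise, a graph $G$ is a finite connected multigraph without loops. We write $V$ for its vertex set, and $g$ for its genus, which is the number of edges minus $|V|-1$. A \emph{divisor} is a map $D:V\to\mathbb Z$. Its \emph{degree} is the sum of its values, and it is \emph{effective} if $D\geq 0$. For $f:V\to\mathbb Z$ let $\dv f(v)$ be the sum of $f(w)-f(v)$ over all edges $vw$. Two divisors are \emph{equivalent} if they differ by some $\dv f$. Firing a set $A$ adds $\dv \mathbf 1_A$. For $r\geq 0$ we have $\rk(D)\geq r$ if $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$.

Positive edge lengths $\ell$ turn $G$ into a metric graph $\Gamma(G,\ell)$. A divisor on it is a finite integer combination of points. The functions $f$ are now continuous and piecewise linear, with finitely many pieces and integer slopes, and $\dv f(p)$ is the sum of the slopes of $f$ leaving $p$. Equivalence and rank are defined as before. They are unaffected when all lengths are multiplied by the same number.

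For a closed set $A$ with finitely many components, let $\out_A(p)$ be the number of directions at $p\in A$ that leave $A$. Given a vertex $q$, a divisor $D$ is \emph{$q$-reduced} if it is effective away from $q$ and every such nonempty $A$ avoiding $q$ has a point $p$ with $D(p)<\out_A(p)$. We use the following known facts.

\begin{lem}[\cite{BN07,GK08,HKN13,Luo11,MZ08}]\label{facts}
\mbox{}
\begin{enumerate}
\item[(a)] On a finite or metric graph, every divisor of degree $d>2g-2$ has rank $d-g$.
\item[(b)] A divisor on $G$ has the same rank on $G$ and on $\Gamma(G,\mathbf 1)$.
\item[(c)] In the definition of the rank on $\Gamma(G,\ell)$, it suffices to consider divisors $E$ supported on $V$.
\item[(d)] Every divisor $D$ on $\Gamma(G,\ell)$ is equivalent to a unique $q$-reduced divisor $D'$. It has at most $g$ chips away from $q$, and $D$ is equivalent to an effective divisor if and only if $D'(q)\geq0$. If $\ell$ is integral and $D$ is supported on points at integer distance from $V$, then so is $D'$.
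\item[(e)] Dhar's burning algorithm decides whether a divisor is $q$-reduced in a number of steps polynomial in the size of $G$ and of the support of the divisor.
\end{enumerate}
\end{lem}

Here are the problems that we study. In each of them $r$ and $d$ are non-negative integers.

\begin{center}
\begin{tabular}{|l|}
\hline
\textbf{BN problem}\\
\textbf{Input:} A graph $G$ and integers $r,d$.\\
\textbf{Question:} Does $G$ have a divisor of degree $d$ and rank at least $r$?\\
\hline
\textbf{MBN problem}\\
\textbf{Input:} A graph $G$, positive rational lengths $\ell$ in binary, and integers $r,d$.\\
\textbf{Question:} Does $\Gamma(G,\ell)$ have such a divisor?\\
\hline
\textbf{SBN problem}\\
\textbf{Input:} A graph $G$ and integers $r,d$.\\
\textbf{Question:} Does some subdivision of $G$ have such a divisor?\\
\hline
\end{tabular}
\end{center}

To handle the three problems together, we need a consequence of high rank in which the lengths no longer appear.

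\begin{defi}
Fix an orientation of $G$. For $W\subseteq V$ and $x\in V$, let $e(W,x)$ be the number of edges with tail in $W$ and head $x$. The \emph{projection} of an effective divisor on $\Gamma(G,\ell)$ is the divisor on $G$ obtained by sliding each chip in the interior of an edge to the head of that edge.
\end{defi}

\noindent The projection has the same degree as the original divisor, but is in general not equivalent to it.

\begin{lem}\label{projection}
Let $D$ be an effective $q$-reduced divisor of degree $d$ and rank at least $r$ on $\Gamma(G,\ell)$, and let $c$ be its projection. For every effective divisor $E$ of degree $r$ on $G$ there is a set $W\subseteq V$ such that
\[
c(x)\geq E(x)+e(W,x)\qquad\text{for all }x\in V\setminus W,
\]
and $W$ contains neither $q$ nor any vertex joined to $q$ by more than $d$ edges.
\end{lem}

\begin{proof}
Choose $f$ with $D-E+\dv f\geq0$. Let $A$ be the set where $f$ attains its maximum, and let $W=V\setminus A$. Along a direction that leaves $A$ the slope of $f$ is at most $-1$. Therefore
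\begin{equation}\label{outdeg}
D(p)-E(p)\geq\out_A(p)\qquad\text{for all }p\in A.
\end{equation}
Since $D$ is $q$-reduced, this forces $q\in A$. It also shows that at most $d$ directions leave $A$. Every edge between $V\setminus W$ and $W$ contains such a direction, so no vertex of $W$ is joined to $q$ by more than $d$ edges.

Let $x\in V\setminus W$, and consider an edge with tail in $W$ and head $x$. Walking along it from $x$, we leave $A$ either at $x$ or at an interior point. By \eqref{outdeg}, the first case occurs for at most $D(x)-E(x)$ edges. In the second case \eqref{outdeg} gives a chip of $D$ inside the edge, so this case occurs for at most $c(x)-D(x)$ edges. Adding the two bounds gives $e(W,x)\leq c(x)-E(x)$.
\end{proof}

We turn to upper bounds on the complexity. An effective divisor of degree $d$ on $\Gamma(G,\ell)$ is written as a list of pairs $(e_i,x_i)$, $1\leq i\leq d$, where $e_i$ is an edge and $x_i\in[0,\ell_{e_i}]$ is the distance of the $i$-th chip from the tail of $e_i$. The \emph{size} of a rational object is the length of its binary encoding.

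\begin{lem}\label{lowrank}
Given $G$, rational lengths $\ell$, an effective divisor $D$ with rational positions, and $0\leq r\leq \deg D$, deciding whether $\rk(D)<r$ is in NP.
\end{lem}

\begin{proof}
We first note that every slope of a function $f$ is bounded in absolute value by the degree of the positive part of $\dv f$. Indeed, let $t$ be a value that $f$ does not take at any vertex or breakpoint. The absolute values of the slopes at the points of $f^{-1}(t)$ add up to the sum of $\dv f$ over $\{f<t\}$.

Multiply all lengths and positions by a common denominator, and fix a vertex $q$. By Lemma \ref{facts}(c,d), $\rk(D)<r$ if and only if there are an effective $E$ of degree $r$ on $V$ and a function $f$ such that $D'=D-E+\dv f$ is $q$-reduced and $D'(q)<0$. In that case $D'$ has at most $g$ chips away from $q$, all at integer points. Hence $f$ has polynomially many breakpoints, all at integer points, and polynomially bounded slopes. With the normalization $f(q)=0$, the pair $(E,f)$ has polynomial size. It is checked in polynomial time by Lemma \ref{facts}(e).
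\end{proof}

A divisor of rank $r$ must pass exponentially many tests. The next lemma shows that a polynomial number of bits is nevertheless enough to write one down.

\begin{lem}\label{small}
Suppose that $\Gamma(G,\ell)$ has a divisor of degree $d$ and rank at least $r\geq 0$.
\begin{enumerate}
\item[(a)] If $\ell$ is rational, there is an effective such divisor whose positions are rational, of size polynomial in $d$ and in the size of $(G,\ell)$.
\item[(b)] There are positive rational lengths $\ell'$ and an effective such divisor on $\Gamma(G,\ell')$ with rational positions, both of size polynomial in $d$ and in the size of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=(e_i,x_i)_{i\leq d}$ and $D'=(e'_i,x'_i)_{i\leq d}$ be effective divisors. Let $n_e$ and $n'_e$ be the numbers of indices with $e_i=e$ and $e'_i=e$, respectively. If $D'=D+\dv f$, then along an edge the slope of $f$ rises by one at each chip of $D'$ and falls by one at each chip of $D$. It follows that $D$ and $D'$ are equivalent if and only if there are integers $s_e$ and reals $h_v$ such that
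\begin{align}
\sum_{e\text{ with tail }v}s_e&=\sum_{e\text{ with head }v}(s_e+n'_e-n_e)&&\text{for each vertex }v,\label{vertex}\\
h_v-h_u&=s_e\ell_e+\sum_{i:\,e'_i=e}(\ell_e-x'_i)-\sum_{i:\,e_i=e}(\ell_e-x_i)&&\text{for each edge }e\text{ from }u\text{ to }v.\label{edge}
\end{align}
Here $h$ is the restriction of $f$ to $V$, and $s_e$ is the initial slope on $e$ before the chips listed at position $0$ of $e$ are counted. The slope bound from the proof of Lemma \ref{lowrank} gives $|s_e|\leq 2d$.

Now let $D$ be effective of degree $d$ and rank at least $r$. For each effective $E$ of degree $r$ on $V$, choose $D'\geq E$ equivalent to $D$, listed with the chips of $E$ first. Fix the corresponding discrete data $e_i,e'_i,s_e$, which satisfy \eqref{vertex}, and regard $\ell,x,x',h$ as unknowns. Impose \eqref{edge}, the bounds $0\leq x_i\leq\ell_{e_i}$ and $0\leq x'_i\leq\ell_{e'_i}$, and the $r$ equations $x'_i=0$ or $x'_i=\ell_{e'_i}$ that keep the chips of $E$ at their vertices. This homogeneous linear system has polynomial size. Let $P_E$ be the image of its solution set under the map $(\ell,x,x',h)\mapsto(\ell,x)$.

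For a rational polyhedron in $\mathbb R^m$, the least possible maximum size of a defining inequality and the least possible maximum size of a generating point or ray (each taken to be at least $m$) are within a factor $4m^2$ of each other \cite[Theorem 10.2]{Sch86}. Deleting coordinates does not increase the size of generators. Hence every $P_E$ is defined by inequalities of uniformly polynomial size. So is the cone $P=\bigcap_E P_E$, although the number of its inequalities may be exponential.

The original lengths and positions form a point of $P$. Thus $P$ remains nonempty when we fix $\ell$ to its given value in case (a), or impose $\ell\geq\mathbf 1$ in case (b). By the same theorem, the resulting polyhedron contains a rational point of polynomial size. The divisor described by this point passes the test for every $E$ supported on $V$, so it has rank at least $r$ by Lemma \ref{facts}(c).
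\end{proof}

\begin{theo}\label{membership}
The problems BN, MBN and SBN belong to $\Sig$.
\end{theo}

\begin{proof}
The answer is negative if $r>d$, and it is given by Lemma \ref{facts}(a) if $d>2g-2$. So we may assume $r\leq d\leq 2g-2$. For BN we guess an effective divisor of degree $d$ on $V$ and take $\ell=\mathbf 1$, as Lemma \ref{facts}(b) permits. For MBN we guess a divisor as in Lemma \ref{small}(a). For SBN we guess lengths and a divisor as in Lemma \ref{small}(b). After clearing denominators, such a guess describes a divisor on a subdivision of $G$, with the same rank by Lemma \ref{facts}(b). In each case it remains to check that the rank is at least $r$, and this condition is in coNP by Lemma \ref{lowrank}.
\end{proof}

\section{$\Sig$-hardness of the Brill--Noether problem}

\subsection{Clique interdiction}

Let $H$ be a simple graph, not necessarily connected. A \emph{$k$-blocker} of $H$ is a set of vertices that meets every clique on $k$ vertices.

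\begin{center}
\begin{tabular}{|l|}
\hline
\textbf{Clique interdiction problem}\\
\textbf{Input:} A simple graph $H$ and integers $3\leq k\leq |V(H)|$ and $0\leq B\leq |V(H)|$.\\
\textbf{Question:} Does $H$ have a $k$-blocker with at most $B$ vertices?\\
\hline
\end{tabular}
\end{center}

The hardness of this problem goes back to Rutenburg \cite{Rut94}. We include a short proof for the reader's convenience.

\begin{lem}\label{interdiction}
Clique interdiction is $\Sig$-hard.
\end{lem}

\begin{proof}
Given a formula $\varphi(x,y)$ in conjunctive normal form, it is $\Sig$-hard to decide whether some assignment of $x=(x_1,\dots,x_a)$ makes $\varphi$ unsatisfiable in $y$ \cite{Sto76}. Let $\varphi$ have $b$ clauses. We may assume $a\geq2$ and $b\geq 1$. Put $B=a$ and $k=a+b$.

We form $k$ groups of vertices labelled by literals. The group of $x_i$ consists of two adjacent vertices, labelled $x_i$ and $\neg x_i$. The group of a clause is an independent set with one vertex for each of its literals. Vertices of different groups are adjacent unless their labels are complementary. Finally, for each $i$ we add $k-2$ independent sets of $B+1$ auxiliary vertices, joined completely to one another and to the group of $x_i$. A $k$-clique that uses one of these auxiliary vertices contains the whole group of $x_i$.

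A $k$-blocker of size at most $B$ misses a vertex of each auxiliary set, so it meets the group of every $x_i$. It therefore consists of the vertices of these $a$ groups whose labels are false under some assignment of $x$. Conversely, let $S$ be the set obtained in this way from any assignment. A $k$-clique avoiding $S$ has no auxiliary vertex and at most one vertex in each group, hence exactly one. Such a clique exists if and only if one can choose a literal in each clause, consistently with one another and with the assignment. So $S$ is a $k$-blocker if and only if the assignment makes $\varphi$ unsatisfiable.
\end{proof}

\subsection{Blockers and divisors}

In this subsection we fix an instance $(H,k,B)$ and put
\[
K=\binom k2,\qquad T=B+3,\qquad Q=T(K-1).
\]
Let $H'$ be the disjoint union of $H$ and $Q+B+1$ \emph{decoys}, each of which is a complete graph on $k$ vertices with one edge removed. The graphs $H$ and $H'$ have the same $k$-cliques. For $X\subseteq V(H')$ let $a(X)$ be the number of edges of $H'$ inside $X$.

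We build an oriented multigraph $G_0$, which need not be connected. Its vertices are of four kinds.
\begin{itemize}
\item The \emph{inputs} are the vertices of $H'$.
\item Each edge $uv$ of $H'$ has $T$ \emph{gates}. Each of them receives one edge from $u$ and one edge from $v$.
\item There is one \emph{collector} $z$, which receives one edge from every gate.
\item Each input or gate $w$ has $k$ \emph{guards} of its own. Each of them receives $m(w)$ parallel edges from $w$, where $m(w)=1$ for an input and $m(w)=2$ for a gate.
\end{itemize}
The inputs and gates are called \emph{free} vertices. The guards and the collector form the \emph{core}. The orientation is used only to define $e(W,x)$, and it plays no role in firing. With $n_I$ inputs and $n_G$ gates, let
\[
d_0=k^2(n_I+n_G)+n_G+Q+B.
\]

The construction works as follows. An input in debt borrows from its neighbours, and a gate holding one chip falls into debt when both of its inputs borrow. Every gate that borrows takes a chip from the collector. The collector can pay for the gates of $K-1$ edges, but not for those of a whole $k$-clique. The guards and the decoys ensure that only $B$ chips are available to protect the inputs.

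\begin{lem}\label{yes}
Suppose that $H$ has a $k$-blocker of size at most $B$. Then $G_0$ has a divisor $D_0$ of degree $d_0$ with the following property. For every effective $E$ of degree at most $k$, there is a set $W$ of free vertices such that $D_0-E$ becomes effective when the complement of $W$ fires.
\end{lem}

\begin{proof}
Let $S$ be a $k$-blocker, enlarged to have exactly $B$ vertices. Let $D_0$ have $k$ chips on each guard, one chip on each gate, one chip on each input in $S$, and $Q$ chips on $z$.

Given $E$, start with $W=\emptyset$. As long as some free vertex $w\notin W$ has more than $D_0(w)-E(w)$ neighbours in $W$, add $w$ to $W$. When $w$ is added, $E(w)$ is at least $D_0(w)+1$ minus the number of its neighbours that were added earlier. We sum these inequalities over the final set $W$. Each edge inside $W$ is counted once, and it joins an input to a gate. Let $X$ be the set of inputs in $W$, and let $\nu(\gamma)\in\{0,1,2\}$ be the number of neighbours in $X$ of a gate $\gamma$. Writing $E(W)$ for the sum of $E$ over $W$, we obtain
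\begin{equation}\label{cost}
k\;\geq\;E(W)\;\geq\;|X|+|X\cap S|+\sum_{\text{gates }\gamma\in W}\bigl(2-\nu(\gamma)\bigr).
\end{equation}

Now fire the complement of $W$ in $D_0-E$. A vertex of $W$ loses nothing and receives at least $k$ chips from its guards, so it is out of debt. A free vertex outside $W$ is not in debt, because the process has stopped.

Let $x$ be a guard of $w$. If $w\notin W$, then $x$ keeps $k-E(x)\geq0$ chips. Suppose that $w\in W$. If $w$ is an input, \eqref{cost} gives $E(W)\geq1$. If $w$ is a gate, it gives $E(W)\geq|X|+2-\nu(w)\geq2$. In both cases $E(x)\leq k-m(w)$, so $x$ can afford the $m(w)$ chips that it sends.

It remains to consider $z$. At most $T\,a(X)$ gates of $W$ have $\nu(\gamma)=2$, and the number of the other gates of $W$ is at most the sum in \eqref{cost}. Since $E(z)\leq k-E(W)$, the total loss of $z$, including $E(z)$, is at most
\[
T\,a(X)+k-|X|.
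\]
If $|X|=k$, then $X\cap S=\emptyset$ by \eqref{cost}. So $X$ is not a clique, and the loss is at most $T(K-1)=Q$. If $|X|<k$, then $a(X)\leq K-(k-1)$, and the loss is at most $Q-T(k-2)+k$. This is at most $Q$ because $T\geq3$ and $k\geq3$.
\end{proof}

For the converse we use only the conclusion of Lemma \ref{projection}, to which we give a name.

\begin{defi}
An effective divisor $c$ on $G_0$ is \emph{resistant} if for every effective $E$ of degree $k$ there is a set $W$ of free vertices such that $c(x)\geq E(x)+e(W,x)$ for all vertices $x\notin W$.
\end{defi}

\begin{lem}\label{no}
If $G_0$ has a resistant divisor $c$ of degree at most $d_0$, then $H$ has a $k$-blocker of size at most $B$.
\end{lem}

\begin{proof}
Placing all of $E$ on a guard $x$ shows that $c(x)\geq k$. Let $\gamma$ be a gate with $c(\gamma)=0$, and let $x$ be one of its guards. Let $E$ have one chip on $\gamma$ and $k-1$ chips on $x$. The corresponding set $W$ must contain $\gamma$, so $c(x)\geq(k-1)+2=k+1$.

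Define the \emph{surplus} of a free vertex $w$ by
\[
\sigma(w)=c(w)-m(w)+1+\sum_{\text{guards }x\text{ of }w}\bigl(c(x)-k\bigr).
\]
The two observations show that $\sigma(w)\geq0$, and that $\sigma(w)=0$ implies $c(w)<m(w)$. The bound on the degree of $c$ becomes
\begin{equation}\label{budget}
c(z)+\sum_{w\text{ free}}\sigma(w)\leq Q+B.
\end{equation}

Let $X$ be a set of $k$ inputs of surplus zero. Let $t(X)$ be the number of gates of surplus zero that belong to edges inside $X$. We claim that
\begin{equation}\label{collector}
c(z)\geq t(X).
\end{equation}
Let $E$ have one chip on each vertex of $X$, and let $W$ be the corresponding set. Since $c$ vanishes on $X$, we have $X\subseteq W$. A gate $\gamma$ counted by $t(X)$ has $c(\gamma)<2=e(W,\gamma)$, so it also lies in $W$. As $z\notin W$, we get $c(z)\geq e(W,z)\geq t(X)$.

By \eqref{budget}, at most $Q+B$ free vertices have positive surplus. Hence some decoy has surplus zero at all of its inputs and gates. Applying \eqref{collector} to it gives $c(z)\geq T(K-1)=Q$. Using \eqref{budget} again, we see that at most $B$ free vertices have positive surplus.

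Let $S$ be the set of vertices of $H$ with positive surplus, so that $|S|\leq B$. If a $k$-clique $X$ of $H$ avoided $S$, then \eqref{collector} would give
\[
c(z)\geq TK-\sum_{w\text{ free}}\sigma(w).
\]
Together with \eqref{budget} this yields $Q+T=TK\leq Q+B$, which contradicts $T>B$. Therefore $S$ is a $k$-blocker.
\end{proof}

\subsection{$\Sig$-completeness}

We now tie the core together, so that Lemma \ref{projection} applies. Taking several copies of $G_0$ creates a gap in the degree at no extra cost.

For $M\geq1$ let $G_M$ be the following graph. Take $M$ disjoint copies of $G_0$, and let $q$ be the collector of the first copy. Join every other core vertex, in every copy, to $q$ by $M(d_0+1)$ parallel edges oriented towards $q$. The graph $G_M$ is connected and loopless, and it can be built in time polynomial in $M$ and the size of $H$.

\begin{prop}\label{gap}
\mbox{}
\begin{enumerate}
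\item[(a)] If $H$ has a $k$-blocker of size at most $B$, then $G_M$ has a divisor of degree $Md_0$ and rank at least $k$.
\item[(b)] Otherwise, for all positive lengths $\ell$, every divisor of rank at least $k$ on $\Gamma(G_M,\ell)$ has degree at least $Md_0+M$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Place the divisor $D_0$ of Lemma \ref{yes} on each copy. An effective $E$ of degree $k$ has degree at most $k$ on each copy, and Lemma \ref{yes} provides a set of free vertices there. Fire the complement of the union of these sets. All core vertices fire, so no chip crosses the added edges, and the result is effective.

(b) Suppose that $D$ has rank at least $k$ and degree less than $M(d_0+1)$. By Lemma \ref{facts}(d) we may assume that $D$ is effective and $q$-reduced. Let $c$ be its projection. The sets $W$ of Lemma \ref{projection} contain no core vertex, so the restriction of $c$ to each copy of $G_0$ is resistant. On some copy this restriction has degree at most $d_0$. Lemma \ref{no} then gives a $k$-blocker of size at most $B$, a contradiction.
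\end{proof}

We can now prove our main result.

\begin{theo}\label{main}
The problems BN, MBN and SBN are $\Sig$-complete. They remain so for simple bipartite graphs, with all lengths equal to $1$ in the case of MBN.
\end{theo}

\begin{proof}
Membership is Theorem \ref{membership}. For hardness, let $G$ be obtained from $G_1$ by inserting one vertex in every edge, and take $r=k$ and $d=d_0$. The graph $G$ is simple and bipartite, and $\Gamma(G,\mathbf 1)$ is $\Gamma(G_1,\mathbf 1)$ with all lengths doubled.

If $(H,k,B)$ is a positive instance, Proposition \ref{gap}(a) and Lemma \ref{facts}(b) give a divisor of degree $d$ and rank at least $r$ on $G$ and on $\Gamma(G,\mathbf 1)$. So all three answers are positive. Conversely, by Lemma \ref{facts}(b), a positive answer to any of the three problems gives such a divisor on $\Gamma(G_1,\ell)$ for some $\ell$. Then $(H,k,B)$ is a positive instance by Proposition \ref{gap}(b). Lemma \ref{interdiction} completes the proof.
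\end{proof}

The gap in Proposition \ref{gap} also rules out good approximations.

\begin{theo}
Let $0<\varepsilon<1$ be fixed. Given a multigraph with $n$ vertices and an integer $r$, it is $\Sig$-hard to compute the $r$-th gonality within an additive error $n^{1-\varepsilon}$. The same holds for the metric and the stable $r$-th gonality.
\end{theo}

\begin{proof}
Let $n_0$ be the number of vertices of $G_0$, and take $M=(3n_0)^{\lceil1/\varepsilon\rceil}$. The graph $G_M$ has polynomial size and $n=Mn_0$ vertices. Since $M^{\varepsilon}\geq3n_0$, we have $n^{1-\varepsilon}\leq M^{1-\varepsilon}n_0\leq M/3$. By Proposition \ref{gap} and Lemma \ref{facts}(b), the three $k$-th gonalities of $G_M$ are all at most $Md_0$ for a positive instance, and all at least $Md_0+M$ for a negative one. An estimate within $M/3$ distinguishes the two cases.
\end{proof}

\section{Conclusion and perspectives}

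Together with \cite{MT22}, Theorem \ref{main} locates the Brill--Noether problem in the polynomial hierarchy. In its finite, metric and stable forms, it is NP-complete for each fixed positive rank and $\Sig$-complete when the rank is part of the input.

The graphs of our reduction have genus much larger than $d$, and their Brill--Noether number $g-(r+1)(g-d+r)$ is negative. Our results therefore say nothing about Baker's conjecture that the answer to BN is always positive when this number is non-negative \cite{Bak08}. For the same reason they do not cover the degree $d=g-1$, where the largest rank is a covering radius problem of the kind studied by Manjunath \cite{Man26}. We do not know whether this special case is $\Sig$-complete.

Two other questions remain. Our construction needs vertices of large degree, and it would be interesting to know the complexity of BN on trivalent or planar graphs. Also, the gap in Proposition \ref{gap} is only a fraction $1/d_0$ of the degree. Is it $\Sig$-hard to approximate the $r$-th gonality within some constant factor?

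\end{document}
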